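# A first-moment proof of the central limit theorem for subgraph counts in sparse graphon models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Chatterjee, Chakraborty and Bhattacharya proved that the number of copies of a fixed graph in a sparse graphon model is asymptotically normal everywhere above the containment threshold. They also determined when the edges, the vertex labels, or both drive the fluctuations. We give a short, self-contained proof of the full result. An exact identity reduces the main difficulty to bounding the expected number of copies that meet a bounded set of vertices. The only limit theorems used are the i.i.d. central limit theorem and Lévy's continuity theorem. The same identity gives a rate of convergence for every fixed graph.

## 1. Introduction

### The theorem

Let $W:[0,1]^2\to[0,1]$ be symmetric and measurable, let $\rho=\rho_n\in(0,1)$, and let $U=(U_1,\dots,U_n)$ be independent uniform labels in $[0,1]$. Given $U$, the random graph $G$ on $[n]$ contains each pair $ij$ independently with probability $\rho W(U_i,U_j)$.

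Fix a graph $H$ on $[v]$ with $h\ge1$ edges, not necessarily connected. For $B\subseteq[v]$, let $e(B)$ be the number of edges of $H$ inside $B$, and put
$$m=\max_{|B|\ge1}\frac{e(B)}{|B|},\qquad m_1=\max_{|B|\ge2}\frac{e(B)}{|B|-1}.$$

Write $\tau(F)=\int\prod_{ab\in E(F)}W(x_a,x_b)\,dx$ for the homomorphism density of a graph $F$, and set $\tau=\tau(H)$. Let $\tau_a(x)$ be the integral defining $\tau$ with $x_a=x$ held fixed. Put
$$g(x)=\sum_{a=1}^v\bigl(\tau_a(x)-\tau\bigr),\qquad \Gamma=\int_0^1g(x)^2\,dx.$$
By definition, $W$ is *$H$-regular* if $g=0$ almost everywhere, that is, if $\Gamma=0$.

Let $X$ be the number of labelled copies of $H$ in $G$. Counting unlabelled copies divides $X$ by $|\mathrm{Aut}(H)|$ and changes no normalized statement. Split $X-\mathbb EX$ into an edge part and a label part:
$$\Delta_1=X-\mathbb E[X\mid U],\qquad \Delta_2=\mathbb E[X\mid U]-\mathbb EX.$$
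Set $\sigma_j^2=\operatorname{Var}\Delta_j$, so that $\sigma^2:=\operatorname{Var}X=\sigma_1^2+\sigma_2^2$, and let $\kappa_n=\sigma_1^2/\sigma^2$.

**Theorem 1** (Chatterjee, Chatterjee, Chakraborty and Bhattacharya [4]). *Suppose that $\tau>0$, $\rho\to0$ and $n\rho^m\to\infty$. Then, for all real $s,t$,*
$$\mathbb E\exp\Bigl(i\,\frac{s\Delta_1+t\Delta_2}{\sigma}\Bigr)=\exp\Bigl(-\frac{\kappa_ns^2+(1-\kappa_n)t^2}{2}\Bigr)+o(1).\tag{1}$$
*Moreover:*

- *(a) If $\Gamma=0$, or if $n\rho^{m_1}\to0$, then $\kappa_n\to1$.*
- *(b) If $\Gamma>0$ and $n\rho^{m_1}\to\infty$, then $\kappa_n\to0$.*
- *(c) If $\Gamma>0$ and $n\rho^{m_1}\to c\in(0,\infty)$, then $\kappa_n\to\kappa=\Lambda/(\Lambda+\Gamma)\in(0,1)$, where $\Lambda$ is the finite sum (12).*

This statement contains Theorem 2.6, Theorem 2.11 and Corollary 2.13 of [4]. Indeed, $\mathbb E(\Delta_1/\sigma)^2=\kappa_n$ and $\mathbb E(\Delta_2/\sigma)^2=1-\kappa_n$, so Lévy's theorem gives the following.

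- In case (a), $\Delta_1/\sigma\Rightarrow N(0,1)$ and $\Delta_2/\sigma\to0$ in $L^2$.
- In case (b), the same holds with $\Delta_1$ and $\Delta_2$ interchanged.
- In case (c), $(\Delta_1,\Delta_2)/\sigma$ converges to a pair of independent centred normal variables with variances $\kappa$ and $1-\kappa$.
- Taking $s=t$ gives $(X-\mathbb EX)/\sigma\Rightarrow N(0,1)$, whether or not $n\rho^{m_1}$ has a limit.

### Previous results

For constant $W$, asymptotic normality is due to Ruciński [13]. Barbour, Karoński and Ruciński [1] proved it with a rate by Stein's method. For sparse graphons, Bickel, Chen and Levina [3] covered part of the range of $\rho$. Liu and Privault [12] used cumulants to obtain Kolmogorov rates for connected, strongly balanced $H$, outside the window $n\rho^{m_1}\asymp1$.

To my knowledge, the only earlier proof of the full theorem is the one in [4]. It conditions on $U$ and applies a conditional version of Stein's bound for dependency graphs [11, Theorem 6.33]. It controls the random conditional variance by the strong law for $U$-statistics and a positivity lemma for homomorphism densities. It treats $\Delta_2$ by the variance formula and central limit theorem for $U$-statistics, together with two lemmas from [2]. A further lemma joins the two limits.

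### What is new

The contribution is the proof. Its core is Lemma 3, which shows that $\Delta_1$ approximately satisfies Gaussian integration by parts, with the deterministic variance $\sigma_1^2$, against functions of both $\Delta_1$ and $\Delta_2$. This gives the normality of $\Delta_1$ and its asymptotic independence from $\Delta_2$ together, in every regime.

To prove the lemma, we plant one copy of $H$ and then delete the vertices of two copies. Planting gives an exact identity with nonnegative weights, so a first-moment bound controls the whole error. Deleting vertices removes their labels as well as their edges, so we never need the conditional variance to concentrate. The proof of Theorem 1 therefore uses no dependency-graph theorem, Stein equation, conditional central limit theorem or limit theorem for $U$-statistics.

The underlying devices are known. That a monotone size-bias coupling, such as planting, yields a zero-bias identity in the sense of [9] is observed by Goldstein [8, Remark 2.2]. Comparison with a nearby independent variable appears in [1, 6]. The differential equation for the characteristic function is Tikhomirov's method [14], applied to $G(n,p)$ in [7]. Section 2.3 uses Hoeffding's projection [10]. We prove everything we need from these ideas.

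Section 3, which is not needed for Theorem 1, derives a Wasserstein rate for $X$ for every $H$. No such rate is given in [4].

## 2. Proof of Theorem 1

The letters $\alpha,\beta,\gamma$ denote injections $[v]\to[n]$, which we call *copies*. In set operations, a copy stands for its edge set $\{\alpha(a)\alpha(b):ab\in E(H)\}$. For a set $S$ of pairs, let
$$I_S=\mathbf 1\{S\subseteq E(G)\},\qquad p_S=\mathbb E[I_S\mid U]=\prod_{ij\in S}\rho W(U_i,U_j)\le\rho^{|S|}.$$
Then
$$X=\sum_\alpha I_\alpha,\qquad \Delta_1=\sum_\alpha(I_\alpha-p_\alpha),\qquad\Delta_2=\sum_\alpha(p_\alpha-\mathbb Ep_\alpha).$$
With $(n)_v=n(n-1)\cdots(n-v+1)$ and $n\ge 2v$, define
$$\mu=(n)_v\,\rho^h,\qquad \Phi=\min_{B:\,e(B)\ge1}n^{|B|}\rho^{e(B)},\qquad\delta=\mu\Bigl(\frac1n+\frac1\Phi\Bigr).$$
We have $\mathbb EX=\tau\mu$. Since $n^{|B|}\rho^{e(B)}\ge(n\rho^m)^{|B|}$, we have $\Phi\to\infty$. Taking $B$ to be an edge gives $\Phi\le n^2\rho$.

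The letter $C$ denotes constants depending only on $H$. Constants in $O(\cdot)$ may also depend on $W$.

### 2.1. A lower bound on the variance

**Lemma 2.** *We have $\operatorname{Var}(X\mid U)\ge(1-\rho)\,\mathbb E[X\mid U]^2/\Phi$. Consequently*
$$\sigma_1^2\ge(1-\rho)\,\frac{\tau^2\mu^2}{\Phi}\qquad\text{and}\qquad\frac{\delta}{\sigma_1}=O\Bigl(\frac{\sqrt\Phi}{n}+\frac1{\sqrt\Phi}\Bigr)\to0.\tag{2}$$

*Proof.* Since $p_\alpha p_\beta=p_{\alpha\cup\beta}\,p_{\alpha\cap\beta}$,
$$\operatorname{Cov}(I_\alpha,I_\beta\mid U)=p_{\alpha\cup\beta}(1-p_{\alpha\cap\beta})\ge\bigl(\rho^{-|\alpha\cap\beta|}-1\bigr)p_\alpha p_\beta\ge0.\tag{3}$$
Choose $B$ attaining $\Phi$, and sort the copies into at most $n^{|B|}$ classes $\mathcal C$ according to their restriction to $B$. Two copies in the same class share at least $e(B)$ edges. Keeping only these pairs and applying Cauchy–Schwarz gives
$$\operatorname{Var}(X\mid U)\ge\bigl(\rho^{-e(B)}-1\bigr)\sum_{\mathcal C}\Bigl(\sum_{\alpha\in\mathcal C}p_\alpha\Bigr)^2\ge\frac{1-\rho}{\Phi}\Bigl(\sum_\alpha p_\alpha\Bigr)^2.$$
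Taking expectations and using Jensen's inequality gives the bounds in (2). The limit is zero because $\sqrt\Phi/n\le\sqrt\rho\to0$ and $\Phi\to\infty$. ∎

### 2.2. The main lemma

Write $Q=(\Delta_1,\Delta_2)$, and give $\mathbb R^2$ the norm $|(x,y)|=|x|+|y|$. For fixed $n$ all the random variables in this section are bounded, so all the expectations exist.

**Lemma 3.** *Let $f:\mathbb R^2\to\mathbb C$ be continuous. Suppose that its derivative $f'$ in the first variable exists and is $L$-Lipschitz on $\mathbb R^2$. Then*
$$\bigl|\mathbb E[\Delta_1f(Q)]-\sigma_1^2\,\mathbb Ef'(Q)\bigr|\le CL\,\sigma_1^2\,\delta.$$

*Proof.* **Plant a copy.** Given $U$, the edges are independent. Hence, for any bounded measurable function $\Psi$,
$$\mathbb E[I_\alpha\Psi(G,U)]=\mathbb E[p_\alpha\Psi(G\cup\alpha,U)].$$
Adding the edges of $\alpha$ leaves $\Delta_2$ unchanged and increases $\Delta_1$ by $D_\alpha=\sum_\beta(I_{\beta\setminus\alpha}-I_\beta)$. Put $Q_{\alpha,\theta}=(\Delta_1+\theta D_\alpha,\Delta_2)$. Then
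$$\mathbb E[(I_\alpha-p_\alpha)f(Q)]=\mathbb E\bigl[p_\alpha\bigl(f(Q_{\alpha,1})-f(Q_{\alpha,0})\bigr)\bigr]=\int_0^1\mathbb E[p_\alpha D_\alpha f'(Q_{\alpha,\theta})]\,d\theta.$$
Summing over $\alpha$ gives the exact identity
$$\mathbb E[\Delta_1f(Q)]=\sum_{\alpha,\beta}\int_0^1\mathbb E[w_{\alpha\beta}\,f'(Q_{\alpha,\theta})]\,d\theta,\qquad w_{\alpha\beta}=p_\alpha(I_{\beta\setminus\alpha}-I_\beta)\ge0.\tag{4}$$
The choice $f(x,y)=x$ shows that
$$\sum_{\alpha,\beta}\mathbb Ew_{\alpha\beta}=\sigma_1^2.\tag{5}$$

**Delete the vertices of two copies.** Fix $\alpha$ and $\beta$, write $w=w_{\alpha\beta}$, and let $A$ be the set of their vertices, so that $|A|\le2v$. Let $\mathcal F$ be the $\sigma$-field generated by the labels of the vertices in $A$ and the edge indicators of the pairs inside $A$. The weight $w$ is $\mathcal F$-measurable.

In the sum
$$Q_{\alpha,\theta}=\sum_\gamma\Bigl((1-\theta)I_\gamma+\theta I_{\gamma\setminus\alpha}-p_\gamma,\ \ p_\gamma-\mathbb Ep_\gamma\Bigr),$$
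let $Q^\circ$ be the contribution of the copies $\gamma$ with no vertex in $A$. It does not depend on $\theta$, and it is independent of $\mathcal F$.

For any other $\gamma$, let $\gamma^*$ be the set of its edges that do not lie inside $A$. Then $I_\gamma\le I_{\gamma\setminus\alpha}\le I_{\gamma^*}$ and $0\le p_\gamma\le\rho^h$. So, for all $\theta\in[0,1]$,
$$|Q_{\alpha,\theta}-Q^\circ|\le R:=\sum_{\gamma\text{ meets }A}\bigl(I_{\gamma^*}+2\rho^h\bigr).$$

We bound the first moment of $R$. For nonempty $B\subseteq[v]$, at most $(2v)^{|B|}n^{v-|B|}$ copies satisfy $\gamma^{-1}(A)=B$. For each of them, $\gamma^*$ has $h-e(B)$ edges. Even given all the labels and all the edges inside $A$, the probability that all of these edges are present is at most $\rho^{h-e(B)}$. Therefore
$$\mathbb E[R\mid\mathcal F]\le C\sum_{B\ne\emptyset}\frac{n^v\rho^h}{n^{|B|}\rho^{e(B)}}\le C\delta,\tag{6}$$
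because each denominator is at least $n$ if $e(B)=0$, and at least $\Phi$ otherwise.

By independence, $\mathbb E[wf'(Q^\circ)]=\mathbb Ew\,\mathbb Ef'(Q^\circ)$. Since $w\ge0$ and $Q=Q_{\alpha,0}$, it follows from (6) that
$$\bigl|\mathbb E[wf'(Q_{\alpha,\theta})]-\mathbb Ew\,\mathbb Ef'(Q)\bigr|\le L\,\mathbb E[wR]+L\,\mathbb Ew\,\mathbb ER\le CL\delta\,\mathbb Ew.$$
Insert this into (4) and use (5). ∎

### 2.3. Proof of (1)

Fix $t$, and let $\psi(s)$ be the left side of (1). Apply Lemma 3 to $f(x,y)=\exp(i(sx+ty)/\sigma)$, for which we may take $L=|s|(|s|+|t|)/\sigma^2$. Since $\psi'(s)=(i/\sigma)\,\mathbb E[\Delta_1f(Q)]$, we obtain
$$|\psi'(s)+\kappa_ns\,\psi(s)|\le C|s|(|s|+|t|)\,\delta/\sigma.$$
By (2), the right side tends to zero uniformly for bounded $s$. Integrating the derivative of $\exp(\kappa_ns^2/2)\psi(s)$, and using $0\le\kappa_n\le1$, gives
$$\psi(s)=\exp(-\kappa_ns^2/2)\,\psi(0)+o(1).\tag{7}$$
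It remains to show that
$$\psi(0)=\mathbb E\exp(it\Delta_2/\sigma)=\exp\bigl(-(1-\kappa_n)t^2/2\bigr)+o(1).\tag{8}$$

For this, put
$$r_\alpha=\rho^{-h}p_\alpha-\tau-\sum_{a=1}^v\bigl(\tau_a(U_{\alpha(a)})-\tau\bigr).$$
Exactly $(n)_v/n$ copies send a given $a$ to a given $j$, so
$$\Delta_2=T+\rho^h\sum_\alpha r_\alpha,\qquad T=\frac\mu n\sum_{j=1}^ng(U_j).$$
We have $|r_\alpha|\le v+1$, and $r_\alpha$ has conditional mean zero given any single label. If $\alpha$ and $\beta$ share at most one vertex, conditioning on the shared label, if there is one, shows that $\mathbb E[r_\alpha r_\beta]=0$. There are at most $Cn^{2v-2}$ other pairs. Thus
$$\|\Delta_2-T\|_2\le C\mu/n,\qquad\|T\|_2^2=\mu^2\Gamma/n.\tag{9}$$

If $\Gamma=0$, then $\sigma_2\le C\delta=o(\sigma_1)$ by (2). So $\kappa_n\to1$, and both sides of (8) tend to $1$.

If $\Gamma>0$, then (9) and the i.i.d. central limit theorem give
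$$\sigma_2^2\sim\mu^2\Gamma/n,\qquad\Delta_2/\sigma_2\Rightarrow N(0,1).\tag{10}$$
The characteristic functions of $\Delta_2/\sigma_2$ therefore converge uniformly on bounded sets. Evaluating them at $t\sqrt{1-\kappa_n}$ gives (8).

Together, (7) and (8) prove (1). We have also proved (a) when $\Gamma=0$.

### 2.4. The limit of $\kappa_n$

Assume now that $\Gamma>0$. By (10), $\sigma_1^2/\sigma_2^2\sim\Lambda_n/\Gamma$, where $\Lambda_n=n\sigma_1^2/\mu^2$. So it suffices to find the limit of $\Lambda_n$.

A *gluing* is a bijection $\pi$ between two subsets of $[v]$. Take two disjoint copies of $H$, identify each vertex $a$ of the first in the domain of $\pi$ with the vertex $\pi(a)$ of the second, and merge parallel edges. Call the resulting graph $H_\pi$. Let $k_\pi$ and $\ell_\pi$ be the numbers of vertices and edges that the two copies share.

Each pair $(\alpha,\beta)$ determines the gluing $\pi=\beta^{-1}\circ\alpha$, and then $\mathbb Ep_{\alpha\cup\beta}=\rho^{2h-\ell_\pi}\tau(H_\pi)$. Each gluing comes from exactly $(n)_{2v-k_\pi}$ pairs. The factor $1-p_{\alpha\cap\beta}$ in (3) is zero if $\ell_\pi=0$, and lies in $[1-\rho,1]$ otherwise. Summing the expected covariances, and writing $\lambda=n\rho^{m_1}$, we get
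$$\Lambda_n\sim\sum_{\pi:\,\ell_\pi\ge1}\tau(H_\pi)\,n^{1-k_\pi}\rho^{-\ell_\pi}=\sum_{\pi:\,\ell_\pi\ge1}\tau(H_\pi)\,\lambda^{1-k_\pi}\rho^{\,m_1(k_\pi-1)-\ell_\pi}.\tag{11}$$

In each term, $k_\pi\ge2$ and $\ell_\pi\le m_1(k_\pi-1)$, because the shared part is a subgraph of $H$ with at least one edge. Hence $\Lambda_n\to0$ if $\lambda\to\infty$, which proves (b). If $\lambda\to c\in(0,\infty)$, then
$$\Lambda_n\to\Lambda:=\sum_{\pi:\ \ell_\pi=m_1(k_\pi-1)\ge1}\tau(H_\pi)\,c^{1-k_\pi}.\tag{12}$$

Finally, choose $B$ attaining $m_1$. Then $\Phi\le n^{|B|}\rho^{e(B)}=n\lambda^{|B|-1}$, so (2) gives
$$\Lambda_n\ge(1-\rho)\,\tau^2\lambda^{1-|B|}.$$
This shows that $\Lambda>0$ in (12), which proves (c). It also shows that $\Lambda_n\to\infty$ if $\lambda\to0$, which finishes (a). Theorem 1 is proved. ∎

## 3. Two further consequences of Lemma 3

Let $N$ and $N'$ be independent standard normal variables, independent of $(G,U)$. The Wasserstein distance $d(Y,Y')$ is the supremum of $|\mathbb E\varphi(Y)-\mathbb E\varphi(Y')|$ over 1-Lipschitz functions $\varphi$. Part (ii) below recovers the conditional central limit theorem [4, Proposition 2.15].

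**Theorem 4.** *Assume the hypotheses of Theorem 1, and put $\varepsilon_n=\Phi^{-1/2}+\Phi^{1/2}/n$, which tends to zero.*

- *(i) We have $d\bigl((X-\mathbb EX)/\sigma,N\bigr)\le C\delta/\sigma=O(\varepsilon_n)$. If $\Gamma>0$, this bound is also $O(\Phi^{-1/2}+n^{-1/2})$.*
- *(ii) Let $V=\operatorname{Var}(X\mid U)$. With probability tending to one, $V>0$ and the conditional law of $\Delta_1/\sqrt V$ given $U$ is within Wasserstein distance $O(\varepsilon_n)$ of $N(0,1)$.*

Here we use two textbook facts [5, Lemma 2.4 and Chapter 4].

1. The function $S\varphi(x)=\exp(x^2/2)\int_{-\infty}^x(\varphi(z)-\mathbb E\varphi(N))\exp(-z^2/2)\,dz$ solves $(S\varphi)'(x)-xS\varphi(x)=\varphi(x)-\mathbb E\varphi(N)$. For Lipschitz $\varphi$, it satisfies $\|(S\varphi)''\|_\infty\le2\|\varphi'\|_\infty$ and $\|(S\varphi)'\|_\infty\le4\|\varphi\|_\infty$.
2. If $\xi_1,\dots,\xi_n$ are i.i.d. with mean zero and variance $b^2>0$, then $d\bigl(\sum_j\xi_j,\,b\sqrt n\,N\bigr)$ is at most an absolute constant times $\mathbb E|\xi_1|^3/b^2$.

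*Proof.* (i) Let $\varphi$ be 1-Lipschitz, and put $F(x,y)=S[\varphi(\cdot+y)](x)$. By Fact 1 and the linearity of $S$, the derivative $\partial F/\partial x$ is 2-Lipschitz in $x$ and 4-Lipschitz in $y$. Lemma 3, applied to $f(x,y)=F(x/\sigma_1,y/\sigma_1)$ with $L=4/\sigma_1^2$, gives
$$\Bigl|\mathbb E\varphi\Bigl(\frac{\Delta_1+\Delta_2}{\sigma_1}\Bigr)-\mathbb E\varphi\Bigl(N+\frac{\Delta_2}{\sigma_1}\Bigr)\Bigr|\le\frac{C\delta}{\sigma_1}.$$
After rescaling, this says that
$$d(\Delta_1+\Delta_2,\ \sigma_1N+\Delta_2)\le C\delta.\tag{13}$$

Since $|g|\le v$, Fact 2 gives $d(T,\|T\|_2N')\le C\mu/n$; this is trivial if $\Gamma=0$. By (9), it follows that $d(\Delta_2,\sigma_2N')\le C\mu/n\le C\delta$. Combining this with (13) gives
$$d(X-\mathbb EX,\ \sigma_1N+\sigma_2N')\le C\delta.$$
Now divide by $\sigma$. The stated orders follow from (2) and (10).

(ii) The proofs of Lemma 3 and (13) use nothing about the labels except their independence. They therefore apply when the labels are fixed at arbitrary values. In that model the label part is zero, and $\sigma_1^2$ is replaced by $V$. So the conditional distance is at most $C\delta/\sqrt V$ whenever $V>0$.

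In the original model, (9) gives $\sigma_2=O(\mu/\sqrt n)$. Hence $\mathbb E[X\mid U]\ge\tau\mu/2$ with probability tending to one. On this event Lemma 2 gives $V\ge(1-\rho)\tau^2\mu^2/(4\Phi)$, and so $\delta/\sqrt V=O(\varepsilon_n)$. ∎
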